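\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nm}{Nm}
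\DeclareMathOperator{\sgn}{sgn}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Odd torsion in Tate--Shafarevich groups]{Odd torsion in Tate--Shafarevich groups: small dimension and almost all quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each odd prime $p$, we construct a geometrically simple abelian variety $A/\Q$ of dimension $O_\epsilon((\log p)^{7/2+\epsilon})$ such that $\Sha(A_d)[p]\ne0$ for $100\%$ of the quadratic twists $A_d$. More generally, for $n$ odd, we embed $(\Z/n\Z)^r$ in almost every $\Sha(A_d)$, with $\dim A\ll_\epsilon(r^2\log n)^{7/2+\epsilon}$. The varieties $A$ are factors of Jacobians of curves on the square of a modular curve.
\end{abstract}

\maketitle

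\section{Introduction}

The failure of the Hasse principle for torsors under an abelian variety $A/\Q$ is measured by the Tate--Shafarevich group
\[\Sha(A)=\ker\Big(H^1(\Q,A)\to\prod_{\ell\le\infty}H^1(\Q_\ell,A)\Big).\]
Every prime $p$ is expected to occur as the order of an element of $\Sha(E)$ for some elliptic curve $E/\Q$, but this is known for only finitely many $p$. It is therefore natural to ask how small one can make the dimension of a geometrically simple $A$ with $\Sha(A)[p]\ne0$, and how often such elements occur in a family.

Shnidman and Weiss \cite{SW} proved that a geometrically simple $A$ with $\Sha(A)[p]\neq0$ exists for every $p$. For odd $p$, their examples are quadratic twists of factors of $J_0(N)$, with $N\equiv1\pmod p$ prime. The resulting bound on the dimension is a power of $p$, and $\gg X/\log X$ of the twists $A_d$ with $|d|\le X$ are shown to have $\Sha(A_d)[p]\ne0$. Flynn and Shnidman \cite{FS} later gave examples of dimension $p-1$ for $p>5$, in which $\Sha(A)[p]$ is moreover arbitrarily large. We replace these dimensions by a small power of $\log p$, and at the same time raise the density of twists to $1$.

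\begin{introtheorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $c_\epsilon$ with the following property. For every odd $n\ge3$ and every $r\ge1$, there is an abelian variety $A/\Q$ with $\End(A_{\overline\Q})=\Z$ and
\[\dim A\le c_\epsilon\,(r^2\log n)^{7/2+\epsilon},\]
such that $\Sha(A_d)$ contains $(\Z/n\Z)^r$ for $100\%$ of squarefree integers $d$.
\end{introtheorem}

Here and below, squarefree integers are ordered by absolute value. The condition $\End(A_{\overline\Q})=\Z$ implies that $A$ is geometrically simple.

We deduce Theorem \ref{thm:main} from a general result, which converts Selmer elements of a Jacobian into elements of the Tate--Shafarevich group of another abelian variety. Let $Y/\Q$ be a smooth, projective, geometrically connected curve of genus $g\ge2$, with Jacobian $J$. Let $F_1,F_2$ be the numerical classes of the fibers of the two projections $Y\times Y\to Y$, and put $F=F_1+F_2$. We call a $\Q$-rational divisor $\Theta$ on $Y\times Y$ \emph{balanced} if $\Theta\cdot F_1=\Theta\cdot F_2=0$ and the endomorphism $\tau_\Theta$ of $J$ that it induces is fixed by the Rosati involution. For an isogeny $\phi$, we write $\Sel(\phi_d)$ for the Selmer group of its $d$-th quadratic twist.

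\begin{introtheorem}\label{thm:criterion}
Suppose that $Y$ has a closed point of odd degree $e$, and that its canonical class is twice the class of a $\Q$-rational divisor. Let $\Theta$ be a balanced divisor, and let $b\geq0$ be such that $\Theta+bF$ is nef. Let $a\ge10(b+g+e)$ be an odd multiple of $e$, and let $\phi$ be the isogeny $a-2\tau_\Theta\colon J\to J$.

Then for each odd $n$ there is an abelian variety $A/\Q$, with $\End(A_{\overline\Q})=\Z$ and $\dim A\le2a^2$, such that for $100\%$ of squarefree $d$ and all $r\geq1$,
\[(\Z/ne^2\Z)^{r+1}\hookrightarrow\Sel(\phi_d)\quad\Longrightarrow\quad(\Z/n\Z)^r\hookrightarrow\Sha(A_d).\]
\end{introtheorem}

As in \cite{SW}, the strategy is to combine a lower bound for Selmer groups with an upper bound for ranks. The lower bound in \cite{SW} comes from a rational $p$-isogeny. Ours comes from visibility, in the sense of Cremona--Mazur and Agashe--Stein \cite{CM,AS}. We take $A$ to be the kernel of $\Jac(C)\to J^2$, for a suitable curve $C\subset Y\times Y$. It meets the image of $J^2$ in the kernel of a $2\times2$ matrix of endomorphisms, just as in Ribet's level raising \cite{Ribet}, and this kernel contains $J[\phi]$. We construct $C$ in Section \ref{sec:pencil}, bound the ranks of the twists of $A$ using Smith's work \cite{Smith1,Smith2} in Section \ref{sec:ranks}, and prove Theorem \ref{thm:criterion} in Section \ref{sec:visibility}.

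For Theorem \ref{thm:main}, we take $Y$ to be a modular curve of level $2N$ and genus about $N^3$. Nekov\'a\v r's $p$-parity theorem \cite{Nekovar} supplies Selmer classes for every twist of $J$. A matrix algebra $M_k(\Q(\zeta_m))$ acts on these classes, and in Section \ref{sec:level} we choose $N$ so that $k$ and $m$ are nearly as large as $N$, while every prime has small local degree in $\Q(\zeta_m)$. This leaves room for all $n$ with $\log n$ up to nearly $N^2$. In Section \ref{sec:modular} we realize the required matrix by a correspondence with $b$ about $N^{7/2}$, so that $\dim A$ is at most about $N^7$.

Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLOS} conjecture that $\Sha(A_d)[p]\ne0$ for a positive proportion of $d$, for every $A$ and $p$, and prove cases of this for elliptic curves with isogenies. We know of no earlier geometrically simple example, with $p$ odd, in which the proportion is $1$. For small primes, much lower dimensions are available: see Frengley--Laird \cite{FL} for abelian surfaces with $5\le p\le13$, and Kim--Yu \cite{KY} for $p=2$. We do not settle the question for elliptic curves, or for any bounded dimension, and we do not claim that the exponent $7/2$ is optimal. Unlike the dimension in \cite{FS}, ours also grows with $r$.

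\section{A pencil of curves on $Y\times Y$}\label{sec:pencil}

In Sections \ref{sec:pencil}--\ref{sec:visibility} we keep the hypotheses of Theorem \ref{thm:criterion}. Put $X=Y\times Y$. Let $D\subset Y$ be a closed point of degree $e$, let $Z=(D\times Y)+(Y\times D)$, and let $z$ be a section of $\OO_X(Z)$ cutting out $Z$. Geometrically, $Z$ is a union of $2e$ fibers, with nodes along $D\times D$. Define
\[M=\Theta+\tfrac12(a/e-1)Z,\qquad L=2M+Z.\]
Numerically, $L\equiv2\Theta+aF$ and $K_X\equiv(2g-2)F$. By Reider's theorem \cite{Reider}, any divisor numerically equivalent to $K_X+4F$ plus a nef class is very ample. The lower bound on $a$ therefore makes $M$, $L$ and $L-2Z$ very ample. Also $H^1(X,2M)=0$, by Kodaira vanishing.

\begin{proposition}\label{prop:pencil}
There are $\Q$-rational sections $f_0\in H^0(X,L)$ and $f_1\in H^0(X,L-2Z)$, with $f_1$ vanishing on no component of $Z$, such that the curves
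\[C_t\colon\ f_0+tz^2f_1=0\qquad(t\in\C)\]
have the following properties.
\begin{enumerate}
\item All but finitely many $C_t$ are smooth, and the others have a single node.
\item If $C_t$ is smooth, its canonical class is twice the class of a $\Q(t)$-rational divisor.
\item On a smooth member $C$, the vanishing cycles form a single monodromy orbit, up to sign. The quotient of $\ker(H_1(C,\Z)\to H_1(X,\Z))$ by their span is cyclic of odd order.
\end{enumerate}
\end{proposition}

\begin{proof}
On each of $D\times Y$ and $Y\times D$, the bundle $\OO_X(Z)$ has a section with zero scheme $D\times D$. These two sections glue to a section $f_Z$ on $Z$. Choose $u\in H^0(X,M)$ vanishing at no node of $Z$. Since $H^1(X,2M)=0$, the section $u^2f_Z$ lifts to some $f_0\in H^0(X,L)$. It has a simple zero on each branch at each node. After adding a general element of $zH^0(X,2M)$, we may assume that $df_0\neq0$ at all the zeros of $f_0$ on $Z$.

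Every curve $C$ in the affine space $\mathcal A=f_0+z^2H^0(X,L-2Z)$ is then smooth along $Z$. It is transverse to both branches at each node of $Z$, and has even intersection multiplicity with $Z$ at every point. If $C$ is smooth, we thus have $Z|_C=2E$ for a divisor $E$ rational over the field of definition of $C$. Since $K_X$ is twice a rational class and $K_C=(K_X+2M+Z)|_C$, this gives (2).

The sections in $z^2H^0(X,L-2Z)$ embed $X\smallsetminus Z$. Hence the pairs consisting of a member of $\mathcal A$ and a singular point on it form an affine bundle over $X\smallsetminus Z$, and the singular members form an irreducible proper closed subset of $\mathcal A$. As all members are smooth along $Z$, the usual theory of Lefschetz pencils \cite{Lamotke} applies to a general line in $\mathcal A$: its singular members have one node, and its vanishing cycles are conjugate up to sign. We change $f_0$ within $\mathcal A$ and choose $f_1$ so that our line is general in this sense. We may also assume that $C'=\{f_1=0\}$ is smooth and irreducible, and meets $\{f_0=0\}$ transversally and away from $Z$. This gives (1) and the first part of (3).

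The total space $\mathcal C\subset X\times\mathbb A^1$ is smooth, and $H_1(\mathcal C,\Z)$ is the quotient of $H_1(C,\Z)$ by the vanishing cycles. Now $\mathcal C$ contains $X\smallsetminus(Z\cup C')$ as a dense Zariski open subset, whose first homology therefore surjects onto that of $\mathcal C$. It follows that the kernel of $H_1(\mathcal C,\Z)\to H_1(X,\Z)$ is generated by a meridian $\mu'$ of $C'$, and by meridians $\mu_1,\dots,\mu_e$ and $\nu_1,\dots,\nu_e$ of the components of $D\times Y$ and $Y\times D$. A small disc in $C$ about a point of $C\cap C'$ shows that $\mu'=0$. Small discs in $C$ about the nodes of $Z$ show that $\mu_i+\nu_j=0$ for all $i,j$. Finally, a general fiber $Y\times\{y\}$ gives $\sum_i\mu_i=0$. So the kernel is cyclic of order dividing $e$.
\end{proof}

Let $C=C_t$ be smooth. The two projections induce pullback and pushforward maps
\[J^2\xrightarrow{\ \iota\ }\Jac(C)\xrightarrow{\ \alpha\ }J^2,\qquad\alpha\circ\iota=\psi:=\begin{pmatrix}a&2\tau_\Theta\\2\tau_\Theta&a\end{pmatrix}.\]
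Since $C$ is ample, $H_1(C,\Z)\to H_1(X,\Z)$ is surjective. Hence
\[A^{(t)}:=\ker\alpha\]
is an abelian variety, and, dually, $\iota$ is injective. The map $\psi$ is the identity on $2$-torsion, so it is an isogeny of odd degree. Thus $\Jac(C)[2]$ is the orthogonal direct sum of $\iota(J^2[2])$ and $A^{(t)}[2]$, and the principal polarization of $\Jac(C)$ restricts to a polarization of odd degree on $A^{(t)}$. By Proposition \ref{prop:pencil}(2), this polarization comes from a symmetric line bundle over $\Q(t)$. In particular, the Weil pairing on $A^{(t)}[2]$ has a Galois-invariant quadratic refinement.

By adjunction, $C$ has genus $g_C=1+2\Theta^2+a^2+2a(g-1)$, and $\Theta^2\le0$ by the Hodge index theorem. Riemann--Hurwitz gives $g_C\ge1+a(g-1)$. Since $a\ge30$, we obtain
\begin{equation}\label{eq:genus}
15g\le g_C\le2a^2,\qquad26\le\dim A^{(t)}=g_C-2g\le2a^2.
\end{equation}

\section{Ranks of quadratic twists}\label{sec:ranks}

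\begin{proposition}\label{prop:rank}
For all $t\in\Q$ outside a thin set, the abelian variety $A=A^{(t)}$ has $\End(A_{\overline\Q})=\Z$, and $\rk A_d(\Q)\le1$ for $100\%$ of squarefree $d$.
\end{proposition}

We use the following case of Smith's main theorem.

\begin{theorem}[{\cite[Thm.\ 2.14]{Smith2}}]\label{thm:smith}
Let $A/\Q$ have a polarization of odd degree given by a symmetric line bundle over $\Q$. Suppose that $A[2]$ is absolutely irreducible, and that no non-zero class in $H^1(\Q,A[2])$ vanishes on every procyclic subgroup of $\Gal(\overline\Q/\Q)$. Then the $2^\infty$-Selmer corank of $A_d$ is at most $1$ for $100\%$ of squarefree $d$.
\end{theorem}

In Smith's terminology, $A[2^\infty]$ is in the alternating case for each of the finitely many choices of local twists. The polarization gives the alternating structure. Absolute irreducibility makes every twist favored, makes the module uncofavored, and leaves $A[2]$ with no non-trivial automorphism. The last hypothesis excludes universal Selmer elements. It is the reason for Proposition \ref{prop:pencil}(2), since the torsor of theta characteristics always vanishes on procyclic subgroups \cite{PR}.

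\begin{lemma}\label{lem:cohomology}
Let $V$ be a symplectic $\F_2$-space of dimension at least $12$, with a quadratic refinement $\kappa$. Let $\Gamma\subset\mathrm O(\kappa)$ be an irreducible subgroup generated by transvections. Then any class in $H^1(\Gamma,V)$ that vanishes on all cyclic subgroups is zero.
\end{lemma}

\begin{proof}
Write $T_v(x)=x+\langle x,v\rangle v$, and let $\Delta=\{v\neq0:T_v\in\Gamma\}$. A cocycle $c$ representing the class satisfies $c(T_v)=\varepsilon(v)v$ for some function $\varepsilon\colon\Delta\to\F_2$. It suffices to extend $\varepsilon$ to a linear form $\langle x_0,\cdot\rangle$, for then $c$ is the coboundary of $x_0$. In the affine action $x\mapsto\gamma x+c(\gamma)$, the fixed locus of $T_v$ is the hyperplane $\langle x,v\rangle=\varepsilon(v)$. If $\langle v,w\rangle=1$, then $T_vT_wT_v=T_{v+w}$, and comparing fixed loci gives
\begin{equation}\label{eq:additive}
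\varepsilon(v+w)=\varepsilon(v)+\varepsilon(w)\qquad(v,w\in\Delta,\ \langle v,w\rangle=1).
\end{equation}
By McLaughlin's classification \cite{McLaughlin}, there are two possibilities. Either $\Gamma=\mathrm O(\kappa)$, or $\Gamma=S_j$ and $V$ is the space of even subsets of $\{1,\dots,j\}$, taken modulo complements if $j$ is even.

In the first case, $\Delta=\{\kappa=1\}$. Let $v_1+\dots+v_h=0$ be a minimal relation in $\Delta$, with $h\le6$. The conditions $\langle x+v_1+\dots+v_{i-1},v_i\rangle=1$, for $i<h$, define an affine subspace of codimension at most $5$. Its direction is not isotropic, so it contains some $x\in\Delta$. All the sums $x+v_1+\dots+v_i$, for $i\le h$, then lie in $\Delta$, and applying \eqref{eq:additive} to consecutive sums gives $\sum\varepsilon(v_i)=0$. Hence $\varepsilon$ respects every relation of length at most $6$. Every vector of $V$ is a sum of two elements of $\Delta$, so $\varepsilon$ extends linearly.

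In the second case, $\Delta$ consists of the two-element subsets. By \eqref{eq:additive}, there is a subset $I$ with $\varepsilon(v)=\#(v\cap I)\bmod2$. This formula defines a linear form on $V$ unless $j$ is even and $\#I$ is odd. In that case $c(\gamma)=\gamma I-I$, and the existence of $\kappa$ forces $4\mid j$. By hypothesis, a $j$-cycle must then preserve some odd subset up to complement. But the subsets that it preserves up to complement have size $0$, $j/2$ or $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:rank}$]
By the $2$-adic form of Hilbert irreducibility \cite[\S10.6]{SerreMW}, for $t$ outside a thin set, the image of Galois in $\GL(T_2A)$ contains the geometric monodromy group as a normal subgroup. The latter is topologically generated by the transvections in the vanishing cycles. By Proposition \ref{prop:pencil}(3), these cycles span $T_2A$ and form one orbit up to sign.

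An endomorphism of $A_{\overline\Q}$ commutes with a non-zero power of each of these transvections. So each vanishing cycle is an eigenvector, and two cycles with non-zero pairing have the same eigenvalue. Since the transvections permute the cycles transitively up to sign, all the eigenvalues agree. Hence $\End(A_{\overline\Q})=\Z$.

Similarly, a non-zero invariant subspace of $A[2]\otimes\overline\F_2$ pairs non-trivially with some vanishing cycle. It therefore contains that cycle, and so all of them. Thus the geometric monodromy group $\Gamma\subset\GL(A[2])$ is absolutely irreducible. It preserves a quadratic refinement, by Proposition \ref{prop:pencil}(2) applied to the generic member. A class in $H^1(\Q,A[2])$ that vanishes on all procyclic subgroups is inflated from $\Gal(\Q(A[2])/\Q)$. It vanishes on $\Gamma$ by Lemma \ref{lem:cohomology} and \eqref{eq:genus}, and is therefore zero, because $A[2]^\Gamma=0$. Theorem \ref{thm:smith} now applies.
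\end{proof}

\section{Visible elements of the Tate--Shafarevich group}\label{sec:visibility}

To compare the local conditions for $J$ and for $A^{(t)}$, we need to control the cokernel of $\alpha$ over every local field.

\begin{lemma}\label{lem:local}
Let $n$ be odd. There is a $t_0\in\Q$ such that the following holds for all $t\in t_0+\Z$ with $C_t$ smooth. For every prime $\ell$, every extension $K/\Q_\ell$ of degree at most $2$, and every prime $p\mid n$, the $p$-primary part of the cokernel of
\[\alpha\colon\Jac(C_t)(K)\to J^2(K)\]
is killed by $e^2$.
\end{lemma}

\begin{proof}
The image of $\alpha$ contains $\psi(J^2(K))$, an open subgroup of finite index that does not depend on $t$.

Let $p\mid n$. We first show that for every $t\in\C$, the smooth locus $C_t^{\mathrm{sm}}$ is connected and $H_1(C_t^{\mathrm{sm}},\F_p)\to H_1(X,\F_p)$ is surjective. Only the nodal members need an argument. By Proposition \ref{prop:pencil}(3), the span of the vanishing cycles in $H_1(C,\F_p)$ has codimension at most $4g+1<g_C$, so it is not isotropic. By conjugacy, each vanishing cycle $\delta$ has a partner $\delta'$ with $\langle\delta,\delta'\rangle\not\equiv0\pmod p$. So $\delta$ is non-separating, and the homology of $C_t^{\mathrm{sm}}\cong C\smallsetminus\delta$ maps onto $\delta^\perp$. The claim follows, as $H_1(C,\F_p)=\delta^\perp+\F_p\delta'$ and $\delta'$ dies in $X$.

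Equivalently, the maximal abelian \'etale cover of $X_{\overline\Q}$ of exponent $p$ has irreducible restriction to every $C_t^{\mathrm{sm}}$. Geometric irreducibility of fibers is a constructible condition. So there is a finite set of primes $S$, containing the divisors of $n$, such that for $\ell\notin S$ the curve $Y$ has good reduction, the pencil extends over $\Z_\ell$, and the same irreducibility holds for all $t\in\overline\F_\ell$ and all $p\mid n$.

Suppose that $\ell\notin S$ and $t\in\Z_\ell$. Let $\F$ be the residue field of $K$, so that $J^2(K)/p=J^2(\F)/p$. Let $\chi\colon J^2(\F)\to\Z/p\Z$ be a non-zero homomorphism. By Lang's construction \cite[Ch.\ VI]{SerreCF}, there is a geometrically connected \'etale $\Z/p\Z$-cover of $X_\F$ in which the Frobenius of a zero-cycle of degree $0$ is the value of $\chi$ on its Albanese image. This cover stays geometrically connected over the smooth locus of the reduction of $C_t$. By the Chebotarev density theorem, some cycle of degree $0$ on that locus has non-trivial Frobenius, and it lifts to $K$ by Hensel's lemma. So $\chi$ does not kill the image of $\alpha$, and the cokernel has order prime to $p$.

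Now suppose that $\ell\in S$, and let $x\in J(K)$. Since $Y$ has a divisor of degree $e$, the class $ex$ is represented by a $K$-rational divisor $E$. We may assume that each closed point $y$ of $E$ lies outside $D$, and that $f_1$ has no zero on $D\times\{y\}$. As $|t|_\ell\to\infty$, the restriction of $t^{-1}f_0+z^2f_1$ to $Y\times\{y\}$ tends to a section whose divisor is $2D$ plus a divisor disjoint from $D$. By Hensel's lemma, $C_t\cap(Y\times\{y\})$ contains a $K(y)$-rational divisor tending to $2D$. Summing over $E$, we get divisors of degree $0$ on $C_t$ whose images under $\alpha$ tend to $(0,2e^2x)$. The same argument applies to $(2e^2x,0)$. Applying this to the coordinates of a finite set of representatives of $J^2(K)/\psi(J^2(K))$, we see that the cokernel is killed by $2e^2$ once $|t|_\ell$ is large.

Only finitely many fields $K$ occur for $\ell\in S$, so we may take $t_0=\prod_{\ell\in S}\ell^{-j}$ with $j$ large.
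\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:criterion}$]
The set $t_0+\Z$ is not thin, so we can choose $t$ satisfying both Proposition \ref{prop:rank} and Lemma \ref{lem:local}. Put $A=A^{(t)}$. Its dimension is bounded in \eqref{eq:genus}. The maps $x\mapsto\iota(x,-x)$ and $y\mapsto(y,-y)$ give a commutative diagram with exact rows
\[\begin{array}{ccccccccc}
0&\to&J[\phi]&\to&J&\xrightarrow{\ \phi\ }&J&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&A&\to&\Jac(C_t)&\xrightarrow{\ \alpha\ }&J^2&\to&0,
\end{array}\]
whose vertical maps are injective. We twist it by $d$.

Let $p\mid n$, and let $\xi\in\Sel(\phi_d)$ have $p$-power order. Over $\Q_\ell$, the class $\xi$ is the coboundary of some $y\in J_d(\Q_\ell)$, so its image in $H^1(\Q_\ell,A_d)$ is the coboundary of $(y,-y)$. Since $p$ is odd, restriction to $K=\Q_\ell(\sqrt d)$ is injective on $p$-primary classes, and Lemma \ref{lem:local} shows that this image is killed by $e^2$. Classes of odd order vanish over $\R$. Hence, if $\Sel(\phi_d)$ contains $(\Z/ne^2\Z)^{r+1}$, then its subgroup $e^2(\Z/ne^2\Z)^{r+1}\cong(\Z/n\Z)^{r+1}$ maps to $\Sha(A_d)$.

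Let $A'=A/J[\phi]$. The kernel of $H^1(\Q,J_d[\phi_d])\to H^1(\Q,A_d)$ is a quotient of $A'_d(\Q)$. For $100\%$ of $d$, this group has rank at most $1$. For all but finitely many $d$, it also has no $p$-torsion for any $p\mid n$, because $A'[p]$ contains only finitely many quadratic characters. For such $d$, the kernel of $(\Z/n\Z)^{r+1}\to\Sha(A_d)$ is cyclic, so the image contains $(\Z/n\Z)^r$.
\end{proof}

\section{The choice of level}\label{sec:level}

Write $\varphi(m)$ and $\lambda(m)$ for the order and the exponent of $(\Z/m\Z)^\times$. Integers with $\lambda(m)$ much smaller than $m$ are classical \cite{EPS}. We need such an $m$ to be the order of a Dirichlet character of conductor not much larger than $m$.

\begin{proposition}\label{prop:primes}
Fix $s\ge2$. For all large $x$, there are $s$ distinct primes $q\in(x/2,x]$ with $q\equiv7\pmod{12}$, and pairwise coprime squarefree divisors $m_q\mid q-1$, such that $m=\prod_qm_q$ is prime to $6$ and
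\[m_q\ge x^{1-1/s},\qquad\varphi(m)\gg_sx^{s-1},\qquad\lambda(m)\le x^2.\]
\end{proposition}

\begin{proof}
Let $\eta>0$ be small in terms of $s$, and put $j_0=\lceil1/\eta\rceil$, $y=(\log x)^{2j_0+2}$ and $w=\exp\sqrt{\log x}$. For a prime $q$, let $m_q$ be the product of the distinct primes $\ell>x^\eta$ dividing $q-1$. Call a prime $\ell$ \emph{bad} if $\ell-1$ has no prime factor in $[y,w]$. We discard three sets of primes $q\in(x/2,x]$, using the Brun--Titchmarsh inequality and Brun's sieve \cite{HR}.

First, Brun--Titchmarsh gives $\sum_{q\le x}\log((q-1)/m_q)\ll\eta x$, the higher prime powers contributing $O(x/\log x)$. So $m_q<x^{1-1/s}$ for only $O(s\eta x/\log x)$ primes $q$.

Second, if $q-1=h\ell$ with $\ell>x^{1-\eta}$ prime, then $h\le x^\eta$. The sieve bounds the number of such $q$ by a constant times $\sum_{h\le x^\eta}x/(\varphi(h)\log^2x)\ll\eta x/\log x$.

Third, for $u\geq x^\eta$, the sieve shows that the bad primes up to $u$ number $O\big(\frac{\log y}{\log w}\cdot\frac u{\log u}\big)$. The sum of the reciprocals of the bad primes in $(x^\eta,x^{1-\eta}]$ is therefore $o(1)$. By Brun--Titchmarsh, only $o(x/\log x)$ primes $q$ have $q-1$ divisible by one of them.

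For $\eta$ small, a set $\mathcal Q$ of $\gg x/\log x$ primes $q\equiv7\pmod{12}$ remains. For $q\in\mathcal Q$, write
\[q-1=h\,\ell_1\cdots\ell_j,\qquad\ell_i=1+R_iu_i,\]
where $\ell_1<\dots<\ell_j$ are the prime factors of $m_q$, and $u_i$ is the least prime factor of $\ell_i-1$ in $[y,w]$. Then $j\le j_0$. Call $(R_1,\dots,R_j)$ the \emph{type} of $q$.

Suppose that no type contains $s$ primes $q$ with pairwise coprime $m_q$. Taking a maximal such family in each type, we get a set of at most $sj_0$ primes that contains a factor $\ell_i$ of $m_q$ for every $q$ of that type. Thus $q$ is determined, up to $O_s(1)$ choices, by $h$, its type, and all but one of the $u_i$. These are at most $2j_0$ positive integers with product at most $x/y$. Hence $\#\mathcal Q\ll_s(x/y)(\log x)^{2j_0}=x/\log^2x$, a contradiction.

So there are $s$ such primes of a common type. Then $\lambda(m)\le R_1\cdots R_j\,w^{sj_0}\le x^2$. Finally, $m\ge x^{s-1}$ has at most $sj_0$ prime factors, all larger than $x^\eta$.
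\end{proof}

\section{Correspondences on a modular curve}\label{sec:modular}

Fix $s\geq2$, let $x$ be large, and let $N$ be the product of the $s$ primes of Proposition \ref{prop:primes}. All implied constants in this section depend only on $s$.

Let $G=\PGL_2(\Z/N\Z)$, and write
\[\delta(c)=\begin{pmatrix}c&0\\0&1\end{pmatrix},\qquad u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
Let $B\subset G$ be the upper triangular subgroup, let $U=\{u(y)\}$, and let $H=\{\delta(c):c^2=1\}$, a group of order $2^s$. Let $T$ be the group of those $\delta(c)$ with $c^{m_q}\equiv1\pmod q$ for all $q\mid N$. It is cyclic of order $m$. We fix a generator $\gamma_0$, and view $\OO=\Z[\zeta_m]$ as a quotient of $\Z[T]$ via $\gamma_0\mapsto\zeta_m$. Finally, put $k=\varphi(N)/6^s$.

\subsection{The curve}

Let $\widetilde Y/\Q$ be the compact modular curve attached to the subgroup of $\GL_2(\widehat\Z)$ consisting of the matrices that are scalar modulo $N$ and have order dividing $3$ modulo $2$. It has $2^s$ geometric components, and $G$ acts on it over $\Q$. Put $Y=\widetilde Y/H$, and let $\pi\colon\widetilde Y\to Y$ be the quotient map. As $-1$ is a non-square modulo each $q\mid N$, the curve $Y$ is geometrically connected, and each component of $\widetilde Y_{\overline\Q}$ maps isomorphically onto it.

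\begin{lemma}\label{lem:curve}
The curve $Y$ has genus $2\le g\le N^3$ and a closed point of odd degree $e\le N$. Its canonical class is twice the class of a $\Q$-rational divisor.
\end{lemma}

\begin{proof}
The curve $\widetilde Y/G$ belongs to the subgroup of index $2$ in $\SL_2(\Z)$. It is a projective line over $\Q$, with one cusp and two elliptic points, both of order $3$. Geometrically, $Y\to\mathbb P^1$ is Galois with group $G^+=\prod_{q\mid N}\PSL_2(\F_q)$ and ramification indices $3,3,N$. Riemann--Hurwitz gives the bounds on $g$. It also gives the last assertion, since the ramification indices are odd.

Let $K\subset\Q(\zeta_N)$ be the fixed field of $\{c:c^2=1\}$. Its degree $\varphi(N)/2^s$ is odd. The Tate curve over $K((\omega))$ with parameter $\omega^{2N}$ has $2N$-torsion $\mu_{2N}\times\Z/2N\Z$, so it defines a point of $Y$ over $K((\omega))$. By properness, $Y(K)\ne\emptyset$.
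\end{proof}

We can now state the main result of this section. As before, $J=\Jac(Y)$.

\begin{proposition}\label{prop:selmer}
There is a number $b\ll N^{7/2}(\log N)^{1/2}$ with the following property. Let $\fa\subset\OO$ be an ideal of odd norm, stable under complex conjugation, such that
\begin{equation}\label{eq:size}
m\,(\Nm\fa)^{1/\varphi(m)}\le2^{k-1},
\end{equation}
and let $a$ be an odd multiple of $3^sN$. Then there is a balanced divisor $\Theta$ on $Y\times Y$, with $\Theta+bF$ nef, such that for $\phi=a-2\tau_\Theta$ and every squarefree $d$, the group $\Sel(\phi_d)$ contains a subgroup isomorphic to $\OO/\fa$.
\end{proposition}

\subsection{A matrix algebra acting on Selmer groups}

Call a character $\mu=\prod\mu_q$ of $(\Z/N\Z)^\times$ \emph{admissible} if each $\mu_q$ is faithful on the subgroup of order $3m_q$ in $\F_q^\times$. For such $\mu$, let $\rho_\mu$ be the representation of $G$ induced from the character $\delta(c)u(y)\mapsto\mu(c)$ of $B$. It is irreducible and self-dual. The torus acts on $\rho_\mu^U$ through the $2^s$ characters $\prod\mu_q^{\pm1}$, all of which are faithful on $T$.

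For $q\mid N$, and for $y$ in a set of representatives of $\F_q^\times$ modulo sixth roots of unity, put
\[\beta_{q,y}=(1+\delta(-1))\sum_{c^3=1}u(cy)w\ \in\Z[\PGL_2(\F_q)].\]
Taking tensor products over $q$, we obtain elements $\beta_0,\dots,\beta_{k-1}\in\Z[G]$. Each is invariant under left multiplication by $H$, and is a sum of $6^s$ elements of $G$. These $6^sk$ elements lie in distinct cosets in $G/B$. Let $*$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\Z[G]$, and let $[U]$ be the sum of the elements of $U$.

\begin{lemma}\label{lem:orthogonal}
If $\mu$ is admissible, then $[U]\beta_i^*\beta_j$ acts on $\rho_\mu^U$ as $6^sN$ if $i=j$, and as $0$ otherwise.
\end{lemma}

\begin{proof}
We may work over $\C$ and at one prime $q$. Let $v_\pm$ be $U$-fixed unit vectors on which the torus acts by $\mu_q^{\pm1}$. The representation is induced from either line, so for each sign, the translates of $v_\pm$ by coset representatives for the Borel subgroup form an orthonormal basis. Hence, for a fixed sign, the vectors $\beta_{q,y}v_\pm$ are pairwise orthogonal and have squared length $6$. For $c$ of order $3$, we have $\delta(c)\beta_{q,y}=\beta_{q,y}\delta(c)^{-1}$. So $\delta(c)$ acts on $\beta_{q,y}v_\pm$ by $\mu_q(c)^{\mp1}$, and vectors with opposite signs are orthogonal too. The lemma follows, since the sum over the unipotent subgroup is $q$ times the orthogonal projection onto its invariants.
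\end{proof}

For a matrix $h\in M_k(\Z[T])$, define
\[\Psi(h)=\sum_{i,j}\beta_i\,h_{ij}\,[U]\,\beta_j^*\ \in\Z[G].\]
This element is $H$-invariant on both sides. We have $\Psi(h)^*=\Psi(h^*)$, where $h^*$ is the conjugate transpose of $h$.

Let $p$ be an odd prime, and let $\widetilde J=\Pic^0(\widetilde Y)$. The Bloch--Kato Selmer group $\mathcal V=H^1_f(\Q,V_p\widetilde J_d)$ is a $\Q_p[G]$-module, and $\pi^*$ identifies $H^1_f(\Q,V_pJ_d)$ with $\mathcal V^H$. Let $\mathcal V_0\subset\mathcal V$ be the sum of the $\rho_\mu$-isotypic components with $\mu$ admissible, which is defined over $\Q_p$. Then $V=\mathcal V_0^U$ is a module over $\OO\otimes\Q_p$, through the action of $T$.

\begin{lemma}\label{lem:parity}
For every squarefree $d$, the $\OO\otimes\Q_p$-module $V$ is faithful.
\end{lemma}

\begin{proof}
Every faithful character of $T$ extends to an admissible $\mu$. Multiplying by a Legendre symbol modulo some $q\mid N$ if necessary, we may assume that $\mu(-1)=\sgn(d)$. It suffices to show that $\rho_\mu$ then occurs in $\mathcal V\otimes\overline\Q_p$.

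The character $\mu^{-2}$ is even and primitive modulo $N$. Since $N$ is large, the dimension formula shows that there is a newform of weight $2$, level $N$ and character $\mu^{-2}$. Its twist $f$ by $\mu$ has trivial character. At every prime $\ell$, the local component of $f$ is a principal series attached to a pair $(\nu_\ell,\nu_\ell^{-1})$. Here $\nu_\ell$ is unramified for $\ell\nmid N$, and $\nu_q$ restricts to $\mu_q^{\pm1}$ on $\Z_q^\times$ for $q\mid N$. Hence $V_p\widetilde J\otimes\overline\Q_p$ contains $V_f\otimes\rho_\mu$ as a direct summand, where $V_f$ is the Galois representation of $f$ with cyclotomic determinant.

Let $\chi_d$ be the character of $\Q(\sqrt d)$. The local root number of $f\otimes\chi_d$ is $(\nu_\ell\chi_{d,\ell})(-1)$ at $\ell$ and $-1$ at infinity. So the global root number is $-\mu(-1)\sgn(d)=-1$. Nekov\'a\v r \cite[Thm.\ B]{Nekovar} proves that for a newform of weight $2$ and trivial character, and any prime of its coefficient field above $p\ne2$, the dimension of the Bloch--Kato Selmer group has the parity of the central order of vanishing. Therefore $H^1_f(\Q,V_f\otimes\chi_d)\ne0$, as required.
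\end{proof}

By Lemma \ref{lem:orthogonal}, the map $(v_j)\mapsto\sum_j\beta_jv_j$ identifies $V^k$ with a subspace $W\subset\mathcal V^H$, and
\begin{equation}\label{eq:action}
\Psi(h)\text{ acts on }W\cong V^k\text{ as }6^sNh.
\end{equation}

\subsection{A small matrix with a prescribed eigenvalue}

Let $\be_0,\dots,\be_{k-1}$ be the standard column vectors, and put $\bv=\sum_j2^j\be_j$.

\begin{lemma}\label{lem:matrix}
Let $\fa$ be as in Proposition $\ref{prop:selmer}$, and let $a'\in\Z$. There is an $h\in M_k(\Z[T])$ with $h^*=h$ and $h\bv\equiv a'\bv\pmod\fa$, such that the coefficients of $\Psi(h)$ have sum $0$ and are all $O(\sqrt{N\log N})$.
\end{lemma}

\begin{proof}
We first show that each class in $\OO/\fa$ has a representative in $\Z[T]$ with coefficients at most $2^{k-1}$ in absolute value. By the pigeonhole principle, some element of $\Z[T]$ with coefficients bounded by $(\Nm\fa)^{1/\varphi(m)}$ maps to a non-zero element of $\fa$. Its translates, together with the translates of the sums over the subgroups of prime order, lie in the kernel of $\Z[T]\to\OO/\fa$. They span $\R[T]$, because no character of $T$ kills them all. Choosing a basis among them and rounding, we get the claim from \eqref{eq:size}.

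Next, we attach to each $\xi\in\OO/\fa$ a random vector $\by(\xi)\in\Z[T]^k$ with $\by(\xi)^{\mathrm t}\bv\equiv\xi$. An integer $c_0$ with $|c_0|\le2^{k-1}$ has a random expansion $\sum_{j<k}\varepsilon_j2^j$ with $\varepsilon_j\in\{0,\pm1\}$, defined as follows. For $j\le k-2$, take $\varepsilon_j=0$ if $c_j$ is even, take $\varepsilon_j=\pm1$ by a fair coin if $c_j$ is odd, and set $c_{j+1}=(c_j-\varepsilon_j)/2$. Then $|c_j|\le2^{k-1-j}$, so we may take $\varepsilon_{k-1}=c_{k-1}$. As $m$ is not a prime power, $1-\zeta_m$ is a unit. We expand each coefficient of a small representative of $\xi/(1-\zeta_m)$ in this way, and multiply the resulting vector by $1-\gamma_0$ to get $\by(\xi)$. The entries of $\by(\xi)$ have coefficients bounded by $2$, with sum $0$. Each entry but the last has mean $0$, conditionally on the coins used for the earlier entries.

Fix one value $\by$ of $\by(\tfrac12a'\,\bv^{\mathrm t}\bv)$, and let $\overline\by$ be its conjugate. As $\fa$ is stable under conjugation, the vector $a'\bv-(\by^{\mathrm t}\bv)\be_0-\overline\by$ is orthogonal to $\bv$ modulo $\fa$. It is therefore congruent to $\sum_{i\le k-2}\xi_i(2\be_i-\be_{i+1})$ for some $\xi_i\in\OO/\fa$. Using independent coins for the different $i$, put
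\[h_0=\be_0\by^{\mathrm t}+\sum_{i=0}^{k-2}(2\be_i-\be_{i+1})\,\by(\xi_i)^{\mathrm t},\qquad h=h_0+h_0^*.\]
Then $h_0\bv\equiv a'\bv-\overline\by$ and $h_0^*\bv=\overline\by$, so $h\bv\equiv a'\bv$. The coefficients of $\Psi(h)$ have sum $0$, because the same is true of each entry of $h$.

Fix $\gamma\in G$. Its coefficient in $\Psi(h_0)$ is a sum over all $i,j$, all terms $\gamma_1$ of $\beta_i$ and all terms $\gamma_2$ of $\beta_j$. The summand is the coefficient of $\gamma_1^{-1}\gamma\gamma_2$ in $(h_0)_{ij}[U]$. It vanishes unless $\gamma\gamma_2B=\gamma_1B$, and under this condition each of the pairs $(i,\gamma_1)$ and $(j,\gamma_2)$ determines the other. So at most $6^s$ summands come from any one row, and at most $6^s$ from any one column. Thus $\be_0\by^{\mathrm t}$ contributes $O(1)$. Each column of $h_0-\be_0\by^{\mathrm t}$ also contributes $O(1)$, and the contributions of its first $k-1$ columns are martingale differences. By Azuma's inequality, the coefficient of $\gamma$ exceeds a suitable constant times $\sqrt{k\log N}$ in absolute value with probability less than $1/\#G$. Hence some outcome satisfies this bound for all $\gamma$ at once. Since $\Psi(h)=\Psi(h_0)+\Psi(h_0)^*$, the lemma follows.
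\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:selmer}$]
Write $a=3^sNa_0$. Apply Lemma \ref{lem:matrix} with $2^{2s+1}a'\equiv a_0\pmod\fa$, and write $\Psi(h)=\sum n_\gamma\gamma$. Let $\Gamma_\gamma\subset\widetilde Y\times\widetilde Y$ be the graph of $\gamma$, and set
\[\Theta=\sum_{\gamma\in G}n_\gamma\,(\pi\times\pi)_*\Gamma_\gamma.\]
This divisor is balanced, since $\sum n_\gamma=0$ and $n_\gamma=n_{\gamma^{-1}}$.

Geometrically, $\Theta$ is a combination of the graphs of the automorphisms of $Y$ in $G^+$, with coefficients bounded by some $R\ll\sqrt{N\log N}$ independent of $\fa$ and $a$. The sum of these graphs is $Y\times_{\mathbb P^1}Y\equiv\#G^+\cdot F$. So $\Theta+R\,\#G^+\cdot F$ is numerically equivalent to a combination of graphs with coefficients in $[0,2R]$. Each graph has self-intersection $2-2g$ and intersection number $2$ with $F$. Hence $\Theta+bF$ is nef for $b=R(\#G^++2g)\ll N^{7/2}(\log N)^{1/2}$.

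Let $p\mid\Nm\fa$, and put $\OO_p=\OO\otimes\Z_p$. The divisible part of $\Sel_{p^\infty}(J_d)$ is $\mathcal V^H/\Lambda_0$ for a lattice $\Lambda_0$. It contains $W/\Lambda$, where $\Lambda=\Lambda_0\cap W$. For any $h'\in M_k(\Z[T])$, the endomorphism $\pi_*\Psi(h')\pi^*$ of $J$ acts on $\mathcal V^H$ as $2^s\Psi(h')$. By \eqref{eq:action}, the lattice $\Lambda'=M_k(\OO_p)\Lambda$ therefore satisfies $3^sN\Lambda'\subset\Lambda\subset\Lambda'$, and $\phi$ acts on $W$ as $3^sN\sigma$, where
\[\sigma=a_0-2^{2s+1}h.\]
It follows that $\phi\Lambda\subset3^sN\sigma\Lambda'\subset3^sN\Lambda'\subset\Lambda$. So $\Lambda'/\sigma\Lambda'$ is a subquotient of $\Lambda/\phi\Lambda\cong(W/\Lambda)[\phi]$.

We have $\Lambda'=\Lambda_1^k$ for an $\OO_p$-lattice $\Lambda_1\subset V$. Since $\sigma^*=\sigma$ and $\sigma\bv\equiv0\pmod\fa$, we also have $\bv^{\mathrm t}\sigma\equiv0\pmod\fa$. Hence $\bv^{\mathrm t}$ induces a surjection $\Lambda'/\sigma\Lambda'\to\Lambda_1/\fa\Lambda_1$. The ring $\OO_p$ is a product of discrete valuation rings, so by Lemma \ref{lem:parity} the target surjects onto $\OO_p/\fa\OO_p$. Finally, $\Sel(\phi_d)$ surjects onto $\Sel_{p^\infty}(J_d)[\phi]$. Varying $p$, we find that $\OO/\fa$ is a subquotient of the finite abelian group $\Sel(\phi_d)$, and so is isomorphic to a subgroup of it.
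\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Choose $s>6$ with $(7s+1)/(2s-12)\le7/2+\epsilon$. Let $x$ be the larger of $(r^2\log n)^{1/(2s-12)}$ and a sufficiently large constant depending on $s$. Then $r\le x^{s-6}$ and $r\log n\le x^{2s-12}$. Take $N$, $m$ and $Y$ as above, and $e$ as in Lemma \ref{lem:curve}.

Since $m$ is squarefree, the ramification index and the residue degree of any prime of $\OO$ both divide $\lambda(m)$. So every local degree of $\Q(\zeta_m)$ is at most $x^4$, and every rational prime has $\gg x^{s-5}$ primes above it. This is more than $r+1$. For each $p\mid ne$, choose $r+1$ primes above $p$, and let $\fa$ be the part of the ideal $ne^2\OO$ supported on the chosen primes and their complex conjugates. Then $\OO/\fa$ contains $(\Z/ne^2\Z)^{r+1}$, and
\[\frac{\log\Nm\fa}{\varphi(m)}\le\frac{2(r+1)x^4\log(ne^2)}{\varphi(m)}\ll x^{s-7}\log x.\]
As $k\gg x^s$, condition \eqref{eq:size} holds.

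Let $b$ be as in Proposition \ref{prop:selmer}, and let $a$ be the least odd multiple of $3^sNe$ with $a\ge10(b+g+e)$. Then $a\ll N^{7/2}(\log N)^{1/2}$. Proposition \ref{prop:selmer} gives a balanced $\Theta$, with $\Theta+bF$ nef, such that $\Sel(\phi_d)$ contains $(\Z/ne^2\Z)^{r+1}$ for every squarefree $d$. By Lemma \ref{lem:curve}, Theorem \ref{thm:criterion} applies. It yields $A/\Q$ with $\End(A_{\overline\Q})=\Z$, such that $\Sha(A_d)$ contains $(\Z/n\Z)^r$ for $100\%$ of squarefree $d$, and
\[\dim A\le2a^2\ll N^7\log N\ll x^{7s+1}\ll(r^2\log n)^{7/2+\epsilon}.\qedhere\]
\end{proof}

\begin{thebibliography}{BKLOS21}

\bibitem[AS02]{AS} A.~Agashe and W.~Stein, \emph{Visibility of Shafarevich--Tate groups of abelian varieties}, J. Number Theory \textbf{97} (2002).

\bibitem[BKLOS21]{BKLOS} M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver, and A.~Shnidman, \emph{Elements of given order in Tate--Shafarevich groups of abelian varieties in quadratic twist families}, Algebra Number Theory \textbf{15} (2021).

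\bibitem[CM00]{CM} J.~E. Cremona and B.~Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000).

\bibitem[EPS91]{EPS} P.~Erd\H{o}s, C.~Pomerance, and E.~Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991).

\bibitem[FS22]{FS} E.~V. Flynn and A.~Shnidman, \emph{Arbitrarily large $p$-torsion in Tate--Shafarevich groups}, with an appendix by T.~Fisher, arXiv:2209.08088.

\bibitem[FL26]{FL} S.~Frengley and D.~Laird, \emph{Modular abelian surfaces of small conductor with nontrivial Tate--Shafarevich groups}, arXiv:2602.19813.

\bibitem[HR74]{HR} H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[KY26]{KY} M.~Kim and M.~Yu, \emph{Growth of Tate--Shafarevich groups under quadratic twists}, arXiv:2612.30264.

\bibitem[Lam81]{Lamotke} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981).

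\bibitem[McL69]{McLaughlin} J.~McLaughlin, \emph{Some subgroups of $\SL_n(\F_2)$}, Illinois J. Math. \textbf{13} (1969).

\bibitem[Nek13]{Nekovar} J.~Nekov\'a\v r, \emph{Some consequences of a formula of Mazur and Rubin for arithmetic local constants}, Algebra Number Theory \textbf{7} (2013).

\bibitem[PR11]{PR} B.~Poonen and E.~Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[Rei88]{Reider} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988).

\bibitem[Rib84]{Ribet} K.~A. Ribet, \emph{Congruence relations between modular forms}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984.

\bibitem[Ser88]{SerreCF} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[Ser97]{SerreMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

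\bibitem[SW21]{SW} A.~Shnidman and A.~Weiss, \emph{Elements of prime order in Tate--Shafarevich groups of abelian varieties over $\Q$}, arXiv:2106.14096.

\bibitem[Smi22a]{Smith1} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, arXiv:2207.05674.

\bibitem[Smi22b]{Smith2} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II}, arXiv:2207.05143.

\end{thebibliography}

\end{document}
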